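\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\Lh}{\Lambda^{1/2}}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Gravity waves with vorticity]{A short proof of long time regularity\\ for $3$d gravity waves with vorticity}
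\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginsberg and Pusateri showed that small localized solutions of the three dimensional free boundary Euler equations with gravity, with initial vorticity of size $\e_1$, exist up to times $\e_1^{-1+\delta}$. They also showed that the weighted energies grow slowly and that the irrotational part decays at the sharp rate. We give a short proof of this theorem, with all of its estimates. The proof has one bootstrap assumption, and its only elliptic tool is the Hodge decomposition of a flat half-space. It needs no vector potential, no Dirichlet--Neumann operator and no normal form for the vorticity. The vorticity is not required to vanish on the free surface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An ideal fluid of infinite depth fills the region $\D_t=\{(x,y)\in\R^2\times\R: y\le h(t,x)\}$ and moves under unit gravity. Its velocity $v$ and pressure $p$ solve
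\begin{equation}\label{euler}
\begin{aligned}
&(\pa_t+v\cdot\nabla)v=-\nabla p-e_3,\qquad \div v=0 &&\text{in }\D_t,\\
&p=0,\qquad \pa_th=v\cdot(-\nabla_xh,1) &&\text{on }\pa\D_t .
\end{aligned}
\end{equation}
Small localized solutions are global if the vorticity $\omega=\curl v$ is zero \cite{GMS,Wu}. If the initial vorticity has size $\e_1$, vortex stretching suggests a lifespan of order $1/\e_1$. Ginsberg and Pusateri \cite{GP} reached this time scale up to an arbitrarily small loss in the exponent. Here is their result in informal terms; the precise form that we prove is Theorem \ref{main}.

\begin{theorem}\label{informal}
Fix $\delta>0$. Let the initial height and velocity have size $\e_0$, and the initial vorticity size $\e_1\le\e_0$, in suitable weighted Sobolev spaces. If $\e_0$ is below a threshold independent of $\e_1$, then \eqref{euler} has a unique classical solution for $|t|\le\e_1^{-1+\delta}$.
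\end{theorem}

Our purpose is to give a much shorter proof. The only result about \eqref{euler} that we quote is the classical local theory in unweighted Sobolev spaces (Theorem \ref{lwp}), which \cite{GP} also takes as given. In particular, we do not use the global results for irrotational flows, which are recovered when $\e_1=0$.

\subsection{Previous results}\

{\it Local theory}.
For flows with vorticity, a priori estimates were found by Christodoulou and Lindblad \cite{CL}, and well-posedness was proved in \cite{Li,CS,SZ,ZZ}. Masmoudi and Rousset \cite{MR} work in exactly the geometry of \eqref{euler}.

{\it Irrotational flows}.
Global existence is due to Germain, Masmoudi and Shatah \cite{GMS} and to Wu \cite{Wu}. Zheng \cite{Zh} weakened the localization assumptions, and Ifrim, Pineau and Tataru \cite{IPT} have recently treated rough data without localization.

{\it Long time results with vorticity}.
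Lifespans inversely proportional to the vorticity were obtained by Ionescu and Lie \cite{IL} and by Sun \cite{Sun}, for models whose linear waves decay at an integrable rate. Gravity waves decay only like $t^{-1}$. For them, Ginsberg \cite{Gi} proved a first extended lifespan, and Theorem \ref{informal} was then proved in \cite{GP} for vorticity vanishing on the surface. That paper is the closest to ours, and we know of no other proof of its result.

{\it Borrowed ideas}.
We keep the norms and the flattening map of \cite{GP}, including the space $L^2\cap L^{6/5}$ for the vorticity. Like \cite{GMS,Wu,GP}, we let the top energy grow slowly and control a lower norm by a normal form \cite{Sh}, and we obtain decay from vector fields \cite{Kl}. Lemma \ref{KS} is a variant of \cite[Lemma A.1]{GP} and of estimates in \cite{Wu,GMSC}; we give an elementary proof. The energy estimate uses Alinhac's good unknown \cite{Al} as in \cite{MR}, and recovers normal derivatives from the curl as in \cite{CL}.

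\section{Strategy and main propositions}

\subsection{Set-up and main ideas}
Put $z=y-h(t,x)$. Let $V$, $q$, $W$ denote $v$, $p+y$, $\omega$ as functions of $t$ and of $(x,z)\in\R^3_-=\R^2\times(-\infty,0)$. We write $\nabla=\nabla_{x,z}$ and $\Lambda=|\nabla_x|$. Functions of $x$ are regarded as independent of $z$, so that $\nabla h=(\pa_1h,\pa_2h,0)$. Set
\[
J=I-e_3\otimes\nabla h,\qquad U=JV=V-(V\cdot\nabla h)e_3,\qquad b=U-\pa_th\,e_3,\qquad D=\pa_t+b\cdot\nabla .
\]
The physical gradient becomes $J^T\nabla=\nabla-\nabla h\,\pa_z$, and the physical divergence becomes $\div(J\,\cdot)$. Thus \eqref{euler} reads
\begin{equation}\label{flat}
DV+J^T\nabla q=0,\quad \div U=0\quad\text{in }\R^3_-,\qquad q=h,\quad\pa_th=U_3\quad\text{on }z=0 .
\end{equation}
The field $b$ is divergence free and tangent to the boundary, so its flow preserves all $L^p$ norms. The vorticity satisfies
\begin{equation}\label{vort}
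W=\curl V-\nabla h\times\pa_zV,\qquad JW=\curl(V+V_3\nabla h),\qquad DW=JW\cdot\nabla V .
\end{equation}

By Plancherel's theorem, $\cH f=\nabla e^{z\Lambda}\Lambda^{-1/2}f$ is an isometry from $L^2(\R^2)$ onto the harmonic gradients in $L^2(\R^3_-)$. The Hodge decomposition of the half-space is
\begin{equation}\label{hodge}
I=\cH\cH^*+\bP+\bQ .
\end{equation}
Here $\bP$ is the orthogonal projection onto divergence free fields tangent to the boundary, and $\bQ$ is the orthogonal projection onto gradients of functions vanishing on the boundary. Our dispersive and rotational variables are
\begin{equation}\label{uR}
u=h+i\phi,\quad\text{where }\phi=\cH^*V,\qquad\text{and}\qquad R=\bP(V+V_3\nabla h).
\end{equation}
Three observations shorten the proof.
\begin{itemize}
\item Applying $\cH^*$ to the momentum equation gives a dispersive equation for $u$ in one line. Its right-hand side has no linear term, and no rotational forcing that is singular at low frequencies.
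\item This equation and the energy bound already give almost sharp decay of $V-R$, with nearly all the vector fields. That is more fields than we need on the vorticity, so Gronwall's inequality suffices to control $W$.
\item In the normal form for $u$, any small power gain in time is enough. Crude bounds on the symbols therefore suffice, and we never compute them.
\end{itemize}

\subsection{Vector fields and function spaces}
Let $\Omega=x_1\pa_2-x_2\pa_1$. For a function on $\D_t$, let $\|f\|_{X^{n,p}}$ be the sum of the $L^p(\D_t)$ norms of all products of at most $n$ of the fields
\[
\pa_1,\quad\pa_2,\quad\pa_y,\quad \tfrac12t\pa_t+x\cdot\nabla_x+y\pa_y,\quad\Omega
\]
applied to $f$. For functions on $\R^2$ we define $Z^{n,p}$ in the same way. Up to equivalence, these are the norms $\sum_{r+k\le n}\|\cdot\|_{X^{r,p}_k}$ and $\sum_{r+k\le n}\|\cdot\|_{Z^{r,p}_k}$ of \cite{GP}.

In the flat domain it is convenient to include the time derivative. We use
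\[
\Gamma\in\{\pa_t,\pa_1,\pa_2,\pa_z,S,\Omega\},\qquad S=\tfrac12t\pa_t+\Sigma,\qquad \Sigma=x\cdot\nabla_x+z\pa_z .
\]
All of these fields except $\pa_z$ are called \emph{tangential}. With $\Gamma^\alpha$ running over their products, set
\[
\|f\|_n=\sum_{|\alpha|\le n}\|\Gamma^\alpha f\|_{L^2(\R^3_-)},\qquad
[f]_n=\sum_{|\alpha|\le n}\|\Gamma^\alpha f\|_{L^\infty\cap L^2_zL^\infty_x}.
\]
For functions of $(t,x)$, the same symbols refer to $L^2(\R^2)$ and $L^\infty(\R^2)$. The two summands of $b$ are always estimated separately. For $f$ and $g$ of either type,
\begin{equation}\label{basic}
\|fg\|_n\lesssim\|f\|_n[g]_n,\qquad [fg]_n\lesssim[f]_n[g]_n,\qquad [f]_n\lesssim\|f\|_{n+2},\qquad \|f|_{z=0}\|_n\lesssim\|f\|_{n+1}.
\end{equation}
By the Leibniz rule, we also have $\|fg\|_n\lesssim\|f\|_n\|g\|_n$ for $n\ge4$.

\subsection{Initial data and main theorem}
Fix a large even integer $N_0$, and integers $N$ and $K$ with
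\begin{equation}\label{indices}
N_0/2+9\le N\le N_0-6,\qquad K=N-6 .
\end{equation}
Let $v=\nabla\psi+v_\omega$ be the Hodge decomposition in $L^2(\D_t)$: $\psi$ is harmonic, and $v_\omega$ is divergence free and tangent to $\pa\D_t$. We write $\jt=1+|t|$.

\begin{theorem}\label{main}
For all $\delta,p_0\in(0,1)$ there is $\bar\e>0$ with the following property. Let $0\le\e_1\le\e_0\le\bar\e$, let $v_0$ be divergence free in $\D_0$, and assume that
\begin{equation}\label{data}
\|v_0\|_{X^{N_0,2}}+\|h_0\|_{Z^{N_0,2}}\le\e_0,\qquad \|\omega_0\|_{X^{N,2}}+\|\omega_0\|_{X^{N,6/5}}\le\e_1 .
\end{equation}
Then \eqref{euler} has a unique solution with these data for $|t|\le T_{\e_1}=\e_1^{-1+\delta}$, and it satisfies
\begin{align}
\|v(t)\|_{X^{N_0,2}}+\|\omega(t)\|_{X^{N_0-1,2}}+\|h(t)\|_{Z^{N_0,2}}&\lesssim\e_0\jt^{p_0},\label{conc1}\\
\|\nabla\psi(t)\|_{X^{K,\infty}}+\|h(t)\|_{Z^{K,\infty}}&\lesssim\e_0\jt^{-1},\label{conc2}\\
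\|v_\omega(t)\|_{X^{K,\infty}}&\lesssim\e_1\jt^{\delta}.\label{conc3}
\end{align}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.2]{GP}. There $N=N_1+12$ and $N_0\gg N_1\ge N_0/2+10$, so \eqref{indices} holds with $K=N_1+6$, and the pointwise bounds are asserted with at most $N_1$ fields. Two hypotheses of \cite{GP} are not needed here: the vanishing of $\omega_0$ on $\pa\D_0$, and the $L^{6/5}$ bound on $\omega_0$ with $N_0-20$ fields.
\end{remark}

\subsection{The a priori assumption}
We call a solution \emph{smooth} on $[0,T]$ if $\Gamma^\alpha(V,\nabla q,h)\in C([0,T];L^2)$ for every $\alpha$. Appendix \ref{applocal} reduces the theorem to estimates for smooth solutions whose data satisfy \eqref{data} up to a factor of $2$. For such a solution, define
\begin{gather*}
E_n=\|V\|_n+\|h\|_n+\|\nabla q\|_{n-1},\qquad A=[V]_K+[h]_K+[\nabla q]_K,\\
\cW_n=\sum_{|\alpha|\le n}\|\Gamma^\alpha W\|_{L^2\cap L^{6/5}} .
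\end{gather*}
Our only a priori assumption is that, for some $T\le T_{\e_1}$,
\begin{equation}\label{boot}
A(t)\le\kappa\jt^{-1},\qquad t\in[0,T].
\end{equation}
The constants are chosen in the following order. Let $\sigma\in(0,1)$ be the absolute constant of Lemma \ref{bilinear}, and set $\mu=\min(p_0,\delta/6,\sigma/4)$. Next take $\kappa$ to be a small multiple of $\mu$. Finally take $\bar\e\le\kappa$ small. Implicit constants depend only on $N_0$. The restriction on $T$ is used only through
\begin{equation}\label{time}
\e_1\jt^{1+6\mu}\le4\e_1^{\delta^2},\qquad 0\le t\le T_{\e_1}.
\end{equation}

\subsection{Main propositions}
The following four statements hold on $[0,T]$ for a smooth solution satisfying \eqref{boot}. Each proof uses only the statements that precede it.

\subsection*{Step 1: Energy estimates}
\begin{prop}\label{P1}
We have $E_{N_0}\lesssim\e_0\jt^\mu$.
\end{prop}

\subsection*{Step 2: Almost sharp decay at high order}
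\begin{prop}\label{P2}
We have $[h]_{N+1}+[V-R]_{N+1}\lesssim\e_0\jt^{-1+\mu}$.
\end{prop}

\subsection*{Step 3: Estimates for the vorticity}
\begin{prop}\label{P3}
We have $\|R\|_N\lesssim\cW_N\lesssim\e_1\jt^{3\mu}$.
\end{prop}

\subsection*{Step 4: Sharp decay}
\begin{prop}\label{P4}
We have $E_{N-1}\lesssim\e_0+\e_1\jt^{3\mu}$ and $[h]_K+[V-R]_K+[\nabla q]_K\lesssim\e_0\jt^{-1}$.
\end{prop}

In Section \ref{secend} we deduce the theorem from these propositions.

\subsection{Notation and conventions}\label{notation}\

{\it Commuted quantities}.
Give $h$ and $q$ weight $1$, give $V$, $U$ and $b$ weight $1/2$, and give $W$ weight $-1/2$. Weights add under products, $\pa_t$ lowers them by $1/2$, and $\nabla$ lowers them by $1$. Every identity in \eqref{flat}--\eqref{vort} is then homogeneous. For $f$ of weight $\lambda$, put
\[
f^\alpha=\pa_t^{\alpha_0}\pa_1^{\alpha_1}\pa_2^{\alpha_2}\pa_z^{\alpha_3}(S-\lambda)^{\alpha_4}\mathcal L_\Omega^{\alpha_5}f,
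\]
where $\mathcal L_\Omega=\Omega$ on scalars and $\mathcal L_\Omega F=\Omega F-e_3\times F$ on vector fields. The map $f\mapsto f^\alpha$ commutes exactly with $\pa_t$, $\nabla$, $\div$ and $\curl$, and it obeys the Leibniz rule. For tangential $\alpha$, that is $\alpha_3=0$, it also commutes with restriction to $z=0$. Replacing $\Gamma^\alpha f$ by $f^\alpha$ gives equivalent norms, and we do so freely. Differential inequalities for norms are understood in integrated form.

{\it Products}.
By a \emph{product of order $n$} we mean a product of at least two factors with the following properties. Each factor is a component of $\Gamma^\alpha V$ or $\Gamma^\alpha h$ with $|\alpha|\le n$, or of $\Gamma^\alpha\nabla q$ with $|\alpha|\le n-1$. Any two factors together carry at most $N_0+6$ fields. Since $2K\ge N_0+6$, at most one factor carries more than $K$ fields. Hence \eqref{basic} and \eqref{boot} give
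\begin{equation}\label{prod}
\|\text{product of order }n\|_0\lesssim AE_n .
\end{equation}

{\it Change of variables}.
In the flat variables, the fields that define $X^{n,p}$ become $\pa_i-\pa_ih\,\pa_z$, $\pa_z$, $S-(Sh-h)\pa_z$ and $\Omega-\Omega h\,\pa_z$. Applying $n$ of them to $f$ gives the corresponding flat expression, plus products $\Gamma^\beta f\prod_i\Gamma^{\gamma_i}h$. In these products each factor carries at most $n$ fields, and any two carry at most $n+2$. The same holds for the inverse change of variables. We refer to this as the chain rule.

\section{Elliptic estimates in the flat domain}

For any vector field $F$, the derivative $\pa_zF$ is a linear combination of components of $\nabla_xF$, $\div F$ and $\curl F$. Induction on the number of normal derivatives gives
\begin{equation}\label{divcurl}
\|F\|_n\lesssim\sum_{|\alpha|\le n,\ \alpha\text{ tangential}}\|F^\alpha\|_0+\|\div F\|_{n-1}+\|\curl F\|_{n-1}.
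\end{equation}

\begin{lemma}\label{lemhodge}
(i) If $\div F=0$, then $\bQ F=0$ and $\Lh\cH^*F=F_3|_{z=0}$. For a gradient we have $\bP\nabla f=0$ and $\cH^*\nabla f=\Lh(f|_{z=0})$.

(ii) The operators $\cH$, $\cH^*$, $\bP$, $\bQ$ are bounded for $\|\cdot\|_n$. Moreover $\|\Lh f\|_n+\|\Lambda f\|_n\lesssim\|f\|_{n+1}$.

(iii) We have $\|\bP F\|_n+\|\nabla\bP F\|_n\lesssim\sum_{|\alpha|\le n}\|\Gamma^\alpha\curl F\|_{L^2\cap L^{6/5}}$.
\end{lemma}

\begin{proof}
The first assertion of (i) is Green's formula. The second holds because $f-e^{z\Lambda}(f|_{z=0})$ vanishes on the boundary.

The operators in (ii) commute with horizontal translations and rotations, and up to a constant factor with dilations. The bounds with tangential fields therefore follow from the $L^2$ bounds. For normal derivatives we use \eqref{divcurl}: the divergence and curl of $\cH f$ vanish, and those of $\bP F$ and $\bQ F$ either vanish or equal those of $F$.

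For (iii), extend $G=\bP F$ to $\R^3$ with $G_1,G_2$ even and $G_3$ odd in $z$. Since $G_3=0$ on the boundary, the extension is a divergence free $H^1$ field, and its curl is the reflection of $\curl F$. Plancherel's theorem and the embedding $L^{6/5}(\R^3)\subset\dot H^{-1}$ give $\|G\|_{H^1}\lesssim\|\curl F\|_{L^2\cap L^{6/5}}$. Apply this to the tangential $F^\alpha$, use \eqref{divcurl} for $G$ and $\nabla_xG$, and express $\pa_zG$ through $\nabla_xG$ and $\curl F$.
\end{proof}

By (i) and \eqref{hodge}, we have $\int F\cdot\nabla f=\int_{z=0}F_3f$ for divergence free $F$, with no contribution from infinity.

In flat variables, the equation $\Delta p=-\div(v\cdot\nabla v)$ says that $JJ^T\nabla q+J(U\cdot\nabla V)$ is divergence free. So is $U$. Hence \eqref{hodge} and Lemma \ref{lemhodge}(i) give
\begin{align}
V&=\cH\phi+R-\bP(V_3\nabla h)+\bQ\big((V\cdot\nabla h)e_3\big),\label{Vid}\\
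\nabla q&=\cH\Lh h+\bQ\big((I-JJ^T)\nabla q-J(U\cdot\nabla V)\big).\label{qid}
\end{align}
By Lemma \ref{lemhodge}(ii) and \eqref{prod}, for $1\le n\le N_0$,
\begin{equation}\label{approx}
\|V-R-\cH\phi\|_{n-1}+\|\nabla q-\cH\Lh h\|_{n-1}\lesssim AE_n .
\end{equation}
Since $\kappa$ is small, it follows that
\begin{equation}\label{Eeq}
E_n\approx\|V\|_n+\|h\|_n .
\end{equation}

The next lemma, which does not use \eqref{boot}, shows that including $\pa_t$ among the fields costs nothing.

\begin{lemma}\label{init}
We have $E_{N_0}(0)+A(0)\lesssim\e_0$ and $\cW_N(0)\lesssim\e_1$.
\end{lemma}

\begin{proof}
We work at $t=0$. Let $\|\cdot\|_{n,j}$ count only the products of fields with at most $j$ factors $\pa_t$. The bounds \eqref{basic} and Lemma \ref{lemhodge} hold for these norms as well. Put $y_j=\|V\|_{N_0,j}+\|h\|_{N_0,j}$. Since $S$ is tangent to $\{t=0\}$, the chain rule and \eqref{data} give $y_0\lesssim\e_0$. If $y_j$ is small, \eqref{qid} gives
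\[
\|\nabla q\|_{N_0-1,j}\lesssim y_j+y_j\|\nabla q\|_{N_0-1,j},
\]
and the last term can be absorbed. The equations \eqref{flat} for $\pa_th$ and $\pa_tV$ then give $y_{j+1}\lesssim y_j$. Hence $E_{N_0}(0)\lesssim\e_0$, and $A\lesssim E_{N_0}$ by \eqref{basic}.

In particular $[V]_{N+1}+[h]_{N+1}\lesssim1$ at $t=0$. The terms of $\cW_N(0)$ without $\pa_t$ are $O(\e_1)$ by the chain rule. Time derivatives are removed one at a time using $\pa_tW=JW\cdot\nabla V-b\cdot\nabla W$, which is linear in $W$.
\end{proof}

\section{Energy estimates: proof of Proposition \ref{P1}}

\subsection{The linearized system}
Consider the linearization of \eqref{flat}, with unknowns $(V',U',q',h')$ and sources $f$, $g$:
\begin{equation}\label{lin}
\begin{aligned}
&DV'+(U'-\pa_th'\,e_3)\cdot\nabla V+J^T\nabla q'-\pa_zq\,\nabla h'=f,\\
&U'=JV'-(V\cdot\nabla h')e_3-g,\qquad\div U'=0,\\
&q'=h',\qquad \pa_th'=U'_3\qquad\text{on }z=0 .
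\end{aligned}
\end{equation}
The Taylor coefficient $a=1-\pa_zq|_{z=0}$ satisfies $a\ge1/2$, by \eqref{boot}.

\begin{lemma}\label{lemlin}
Let $r$ be any vector field with $\div r=\div g$. Set
\[
Y=V'-h'\pa_zV-J^{-1}r,\qquad \cI^2=\int_{\R^3_-}|Y|^2+\int_{\R^2}a\,(h')^2 .
\]
Then
\[
\frac{d\cI}{dt}\lesssim A\,\cI+\|f\|_0+\|g\|_0+\|g|_{z=0}\|_0+\|r\|_0+\|\nabla_{t,x,z}r\|_0 .
\]
\end{lemma}

\begin{proof}
If $F$ is divergence free and $\zeta$ is independent of $z$, then
\begin{equation}\label{swap}
\div\big((F\cdot\nabla\zeta)e_3\big)=\pa_zF\cdot\nabla\zeta=\div(\zeta\,\pa_zF).
\end{equation}
Take $F=U$ and $\zeta=h'$. Since $U$ and $V$ have the same horizontal components, and $J\pa_zV=\pa_zU$, we obtain $\div JY=0$. Next, we have
\[
U'-\pa_th'\,e_3=JV'-g-(Dh')e_3,\qquad D\pa_zV+J^T\nabla\pa_zq=-\pa_zU\cdot\nabla V,
\]
the second identity being the $z$ derivative of \eqref{flat}. With $\pi=q'-h'\pa_zq$, the system \eqref{lin} therefore becomes
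\begin{align*}
&DY+J^T\nabla\pi=f-(JY+r-g)\cdot\nabla V-D(J^{-1}r),\\
&\pi=ah',\qquad (JY)_3=Dh'-(h'\pa_zU+r-g)_3\qquad\text{on }z=0 .
\end{align*}
Multiply the first equation by $Y$ and integrate. The pressure term equals $\int_{z=0}ah'(JY)_3$, and its main part is
\[
\int_{z=0}ah'\,Dh'=\frac12\frac d{dt}\int a(h')^2-\frac12\int_{z=0}\big(\pa_ta+\pa_1(aV_1)+\pa_2(aV_2)\big)(h')^2 .
\]
The last integral is $O(A\cI^2)$. The remaining terms are bounded by the Cauchy--Schwarz inequality and the trace inequality for $r$.
\end{proof}

The proof uses only ordinary derivatives of the solution. So the lemma holds, with $A$ replaced by $1$, around any $H^\infty$ solution with $a\ge1/2$. The constant then depends on unweighted norms of that solution.

\subsection{Tangential fields}
Let $\alpha$ be tangential with $1\le|\alpha|\le N_0$. Then $(V^\alpha,U^\alpha,q^\alpha,h^\alpha)$ solves \eqref{lin} with
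\[
f=\sum\binom\alpha\beta\big(\pa_zq^\beta\,\nabla h^\gamma-b^\beta\cdot\nabla V^\gamma\big),\qquad
g=\sum\binom\alpha\beta(V^\beta\cdot\nabla h^\gamma)e_3,
\]
where the sums run over $\beta+\gamma=\alpha$ with $\beta,\gamma\ne0$. These are sums of products of order $N_0$. Since $|\beta|\le N_0-1$, the trace of $V^\beta$ is controlled by $E_{N_0}$. Hence
\[
\|f\|_0+\|g\|_0+\|g|_{z=0}\|_0\lesssim AE_{N_0}.
\]
The choice $r=g$ would lose a derivative in the terms with $|\gamma|=N_0-1$, for which $|\beta|=1$. We define $r$ from $g$ by replacing, in those terms only, $(V^\beta\cdot\nabla h^\gamma)e_3$ with $h^\gamma\pa_zU^\beta$. By \eqref{swap}, $\div r=\div g$. Now $r$ is a sum of products of order $N_0-1$, and $\|r\|_1\lesssim AE_{N_0}$. Lemma \ref{lemlin} provides functionals $\cI_\alpha$ with
\begin{equation}\label{tang}
\frac{d\cI_\alpha}{dt}\lesssim AE_{N_0},\qquad \cI_\alpha\lesssim E_{N_0},\qquad \|V^\alpha\|_0+\|h^\alpha\|_0\lesssim\cI_\alpha+AE_{N_0}.
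\end{equation}
For $\alpha=0$, the same bounds hold for the conserved energy $\cI_0^2=\|V\|_0^2+\|h\|_0^2$.

\subsection{Normal derivatives and conclusion}
For every $\alpha$, tangential or not, \eqref{vort} gives
\begin{equation}\label{Walpha}
DW^\alpha=(JW\cdot\nabla V)^\alpha-\sum_{\beta+\gamma=\alpha,\ \beta\ne0}\binom\alpha\beta b^\beta\cdot\nabla W^\gamma .
\end{equation}
If $|\alpha|\le N_0-1$, the right-hand side is a sum of products of order $N_0$. Therefore
\[
\mathcal F=\sum_{|\alpha|\le N_0,\ \alpha\text{ tangential}}\cI_\alpha+\sum_{|\alpha|\le N_0-1}\|W^\alpha\|_0
\]
satisfies $\mathcal F\lesssim E_{N_0}$ and $\frac d{dt}\mathcal F\lesssim AE_{N_0}$. We have $\div V=\pa_zV\cdot\nabla h$ and $\curl V=W+\nabla h\times\pa_zV$. So \eqref{divcurl}, \eqref{Eeq} and \eqref{tang} give $E_{N_0}\lesssim\mathcal F+AE_{N_0}$, and thus $\mathcal F\approx E_{N_0}$. Gronwall's inequality, \eqref{boot} and Lemma \ref{init} yield $E_{N_0}\lesssim\e_0\jt^{C\kappa}\le\e_0\jt^\mu$. \qed

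\section{Decay of the boundary variable: proof of Proposition \ref{P2}}

By Lemma \ref{lemhodge}(i), the boundary conditions give $\pa_th=\Lh\cH^*U$ and $\cH^*\nabla q=\Lh h$. Applying $\cH^*$ to the momentum equation, we obtain
\begin{equation}\label{hphi}
\pa_th=\Lh\phi-\Lh\cH^*\big((V\cdot\nabla h)e_3\big),\qquad
\pa_t\phi=-\Lh h+\cH^*(\pa_zq\,\nabla h-b\cdot\nabla V).
\end{equation}
With $L=\pa_t+i\Lh$, this is
\begin{equation}\label{ueq}
Lu=\cN:=-\Lh\cH^*\big((V\cdot\nabla h)e_3\big)+i\cH^*\big(\pa_zq\,\nabla h-U\cdot\nabla V+\pa_th\,\pa_zV\big).
\end{equation}
Lemma \ref{lemhodge}(ii) and \eqref{prod} give $\|u\|_n\lesssim E_n$ and
\begin{equation}\label{Nbound}
\|\cN\|_n\lesssim AE_{n+2},\qquad n\le N_0-2 .
\end{equation}
We now use the linear estimate of Lemma \ref{KS}. For $\cT\in\{1,\Lh,\cH,\cH\Lh\}$, it bounds $[\cT u]_n$ by $\jt^{-1}\|u\|_{n+4}+\|Lu\|_{n+3}$. These operators preserve real functions, so the same bound holds for $\cT h$ and $\cT\phi$. Combining it with \eqref{Nbound}, \eqref{approx} and \eqref{basic}, we get, for $n\le N_0-5$,
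\begin{equation}\label{master}
\sum_{\cT}\big([\cT h]_n+[\cT\phi]_n\big)+[V-R]_n+[\nabla q]_n\lesssim\jt^{-1}\|u\|_{n+4}+AE_{n+5}.
\end{equation}
By Proposition \ref{P1} and \eqref{boot}, the right-hand side is $O(\e_0\jt^{-1+\mu})$. Since $N+1\le N_0-5$, Proposition \ref{P2} follows. \qed

\section{Estimates for the vorticity: proof of Proposition \ref{P3}}

For a smooth solution, \eqref{Walpha} is a linear system for $(W^\alpha)_{|\alpha|\le N}$ along the flow of $b$, with bounded coefficients. So $\cW_N$ is finite. We have $[h]_{N+1}\lesssim1$ by Proposition \ref{P2}. Hence Lemma \ref{lemhodge}(iii) and the second identity in \eqref{vort} give
\begin{equation}\label{RW}
\|R\|_N+\|\nabla R\|_N\lesssim\cW_N .
\end{equation}

Let $|\alpha|\le n\le N$. Each term on the right-hand side of \eqref{Walpha} has the form $c\,\Gamma^\nu W$ with $|\nu|\le n$. The coefficient $c$ is a product of one or two factors among $V^\beta$, $\nabla V^\beta$, $\pa_th^\beta$ and $\nabla h^\beta$, with $|\beta|\le n$. At most one of these factors involves $V$.

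For $n=9$ every coefficient is $O(A)$ in $L^\infty$. Thus $\frac d{dt}\cW_9\lesssim A\cW_9$, and
\begin{equation}\label{W9}
\cW_9\lesssim\e_1\jt^\mu .
\end{equation}

Now take $n=N$. If no factor of $c$ carries more than $K$ fields, the term is $O(A\cW_N)$ in $L^2\cap L^{6/5}$. Otherwise at least $K$ of the fields in $\alpha$ fell on $c$, so $|\nu|\le N-K+1=7$. In this case write $V=(V-R)+R$. By Proposition \ref{P2} and \eqref{RW}, we have $c=c_1+c_2$ with
\[
\|c_1\|_{L^\infty}\lesssim\e_0\jt^{-1+\mu},\qquad\|c_2\|_{L^2}\lesssim\cW_N .
\]
Sobolev's embedding gives $\|\Gamma^\nu W\|_{L^\infty\cap L^3}\lesssim\cW_9$. By H\"older's inequality,
\[
\frac d{dt}\cW_N\lesssim(A+\cW_9)\,\cW_N+\e_0\jt^{-1+\mu}\,\cW_9 .
\]
By \eqref{W9} and \eqref{time}, $\int_0^T\cW_9\,dt\lesssim1$. Since $\e_0\le\mu$, Gronwall's inequality gives
\[
\cW_N\lesssim\jt^\mu\big(\e_1+\mu^{-1}\e_0\e_1\jt^{2\mu}\big)\lesssim\e_1\jt^{3\mu}.
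\]
Together with \eqref{RW}, this proves the proposition. \qed

\section{Sharp decay: proof of Proposition \ref{P4}}

In view of \eqref{master}, the main point is the uniform bound
\begin{equation}\label{unif}
\|u\|_{N-1}\lesssim\e_0 .
\end{equation}

\subsection{Reduction to a quadratic equation}
Set $\eta(t)=\e_0\jt^{-1+\mu}+\e_1\jt^{3\mu}$. By \eqref{time},
\begin{equation}\label{eta}
\int_0^T\eta^2\,dt\lesssim\e_0^2+\e_1\lesssim\e_0 .
\end{equation}
The nonlinearity $\cN$ in \eqref{ueq} is a quadratic expression in the five quantities
\[
V,\quad U,\quad\pa_th,\quad\nabla q,\quad\nabla h,
\]
and it loses at most one field. Let $\cN_2$ be obtained by replacing them, respectively, with
\[
\cH\phi,\quad\cH\phi,\quad\Lh\phi,\quad\cH\Lh h,\quad\nabla h .
\]
The replacements are $O(\eta)$ in $[\,\cdot\,]_N$, by \eqref{master}. The errors are $O(\eta)$ in $\|\cdot\|_N$, by \eqref{prod}, \eqref{approx}, \eqref{hphi} and Propositions \ref{P1} and \ref{P3}. Hence \eqref{basic} gives
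\begin{equation}\label{cubic}
\|\cN-\cN_2\|_{N-1}\lesssim\eta^2 .
\end{equation}

Put $u_+=u$ and $u_-=\bar u$. Then $\cN_2=\sum_{\iota\in\{\pm\}^2}B_\iota(u_{\iota_1},u_{\iota_2})$, where the $B_\iota$ are bilinear Fourier multipliers on $\R^2$. Let $\xi_1,\xi_2$ be the input frequencies and $\xi=\xi_1+\xi_2$. Let $d_1\le d_2\le d_3$ be the lengths of these three vectors.

The symbol of $\cH$ is $(i\xi,|\xi|)|\xi|^{-1/2}e^{z|\xi|}$. Each product in $\cN_2$ has at least one factor in the range of $\cH$, which we list first. Carrying out the integration in $z$ in $\cH^*$, we see that the symbol $\mathfrak b_\iota$ of $B_\iota$ is a finite sum of terms
\begin{equation}\label{symbol}
\frac{\ell_0(\xi)\,\ell_1(\xi_1)\,\ell_2(\xi_2)}{|\xi|+|\xi_1|+j|\xi_2|},\qquad j\in\{0,1\}.
\end{equation}
The $\ell_i$ are smooth away from $0$ and homogeneous. Their degrees are at least $1/2$ and add up to $5/2$. The denominator is at least $d_3$, so $|\mathfrak b_\iota|\lesssim d_1^{1/2}d_3$.

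The symbols $\mathfrak b_\iota$ are rotation invariant and homogeneous of degree $3/2$. So if we give $u$ weight $1$ and $\cN,\cN_2$ weight $1/2$, the Leibniz rule applies to $B_\iota$. For tangential $\alpha$ with $|\alpha|\le N-1$, \eqref{cubic} gives
\begin{equation}\label{ualpha}
Lu^\alpha=\sum_\iota\sum_{\beta+\gamma=\alpha}\binom\alpha\beta B_\iota(u^\beta_{\iota_1},u^\gamma_{\iota_2})+O_{L^2}(\eta^2).
\end{equation}

\subsection{Normal form transformation}
Let $\Phi_\iota=|\xi|^{1/2}-\iota_1|\xi_1|^{1/2}-\iota_2|\xi_2|^{1/2}$. Since $d_3\le d_1+d_2$,
\begin{equation}\label{phase}
|\Phi_\iota|\ge\sqrt{d_1}+\sqrt{d_2}-\sqrt{d_3}\ge\tfrac12\sqrt{d_1}.
\end{equation}
Let $M_\iota$ be the bilinear multiplier with symbol $\mathfrak m_\iota=\mathfrak b_\iota/(i\Phi_\iota)$. Then $|\mathfrak m_\iota|\lesssim d_3$. With $L_\pm=\pa_t\pm i\Lh$, we have
\begin{equation}\label{NF}
LM_\iota(f,g)=B_\iota(f,g)+M_\iota(L_{\iota_1}f,g)+M_\iota(f,L_{\iota_2}g).
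\end{equation}
For $|\gamma|\le N-1$, Proposition \ref{P1}, \eqref{Nbound} and \eqref{master} give
\[
\|u^\gamma_\pm\|_{H^3}\lesssim\e_0\jt^\mu,\qquad \|u^\gamma_\pm\|_{L^\infty}+\|L_\pm u^\gamma_\pm\|_{H^3}\lesssim\e_0\jt^{-1+\mu}.
\]
By Lemma \ref{bilinear}, the maps $M_\iota(\cdot,u^\gamma_\pm)$ and $M_\iota(u^\gamma_\pm,\cdot)$ from $H^3$ to $L^2$ therefore have norm $O(\e_0\jt^{\mu-\sigma})$. Define
\[
w=u^\alpha-\sum_\iota\sum_{\beta+\gamma=\alpha}\binom\alpha\beta M_\iota(u^\beta_{\iota_1},u^\gamma_{\iota_2}).
\]
From these bounds, \eqref{ualpha} and \eqref{NF}, we get
\[
\|w-u^\alpha\|_{L^2}\lesssim\e_0^2\jt^{2\mu-\sigma},\qquad
\frac d{dt}\|w\|_{L^2}\le\|Lw\|_{L^2}\lesssim\eta^2+\e_0^2\jt^{-1+2\mu-\sigma}.
\]
Since $2\mu\le\sigma/2$, integrating and using \eqref{eta} proves \eqref{unif}.

\subsection{Conclusion}
We have $\|V-\cH\phi\|_N\lesssim\eta$. So \eqref{unif} and \eqref{Eeq} give $E_{N-1}\lesssim\e_0+\e_1\jt^{3\mu}$. We know both $A\le\jt^{-1}$ and $A\lesssim E_{N_0}\lesssim\e_0\jt^\mu$. Therefore, by \eqref{time},
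\[
AE_{N-1}\lesssim\e_0\jt^{-1}+\e_0\e_1\jt^{4\mu}\lesssim\e_0\jt^{-1}.
\]
Inserting this and \eqref{unif} in \eqref{master}, with $n=K=N-6$, completes the proof. \qed

\section{Proof of Theorem \ref{main}}\label{secend}

By time reversal it suffices to consider $t\ge0$. By Appendix \ref{ssecreg}, we may assume that all the weighted $L^2$ norms of the data are finite.

{\it Closing the bootstrap}.
Theorem \ref{lwp} and Lemmas \ref{weights} and \ref{init} give a smooth solution that satisfies \eqref{boot} for a short time. As long as \eqref{boot} holds and $t\le T_{\e_1}$, Propositions \ref{P3} and \ref{P4} and \eqref{time} give
\[
A\lesssim\e_0\jt^{-1}+\|R\|_N\lesssim(\e_0+\e_1^{\delta^2})\jt^{-1},\qquad E_{N-1}\lesssim\e_0+\e_1^{\delta^2}.
\]
For small $\bar\e$, the first bound improves \eqref{boot} by a factor of $2$. The second allows us to continue the solution by Theorem \ref{lwp}, and it stays smooth by Lemma \ref{weights}. By continuity, the solution and all four propositions extend up to $T_{\e_1}$. The bound \eqref{conc1} follows from Proposition \ref{P1}, the chain rule and \eqref{prod}.

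{\it The Hodge decomposition in $\D_t$}.
Let $V_\omega$ denote $v_\omega$ in flat variables. The field $U_\omega=JV_\omega$ is divergence free and tangent to the boundary, so $\bP U_\omega=U_\omega$. The field $J^{-T}(V-V_\omega)$ is a gradient, and $J^{-T}V=V+V_3\nabla h$. Hence $R=\bP J^{-T}V_\omega$, that is,
\[
U_\omega=R+\bP\big((I-J^{-T}J^{-1})U_\omega\big).
\]
Since $J^{-1}=I+e_3\otimes\nabla h$, Proposition \ref{P2} gives $[I-J^{-T}J^{-1}]_N\lesssim\e_0\jt^{-1+\mu}$. So the Neumann series for $U_\omega$ converges in $\|\cdot\|_N$, and
\[
\|V_\omega\|_N\lesssim\|R\|_N\lesssim\e_1\jt^{3\mu},\qquad
\|V_\omega-R\|_N\lesssim\e_0\e_1\jt^{-1+4\mu}\lesssim\e_0\jt^{-1}.
\]
With Proposition \ref{P4}, this gives $[V-V_\omega]_K\lesssim\e_0\jt^{-1}$ and $[V_\omega]_K\lesssim\e_1\jt^\delta$. The chain rule now yields \eqref{conc2} and \eqref{conc3}. \qed

\appendix

\section{Supporting material}

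\subsection{Linear decay}
\begin{lemma}\label{KS}
Let $\cT\in\{1,\Lh,\cH,\cH\Lh\}$. For any function $u(t,x)$ and $t\ge0$,
\[
[\cT u]_n\lesssim\jt^{-1}\|u\|_{n+4}+\|Lu\|_{n+3}.
\]
\end{lemma}

\begin{proof}
The commutator of a tangential field with $\cT$, or with $L$, is a constant multiple of that operator (for $\Omega$ we use $\mathcal L_\Omega$). Also $\pa_z\cH=\cH\Lambda$. So we may take $n=0$. For $t\le1$ the bound follows from \eqref{basic} and Lemma \ref{lemhodge}(ii).

Let $\chi$ be supported in the annulus $\mathcal A=\{1/2\le|\xi|\le2\}$. We claim that, for all $t>0$ and all $x$,
\begin{equation}\label{unit}
\Big|\int e^{i(x\cdot\xi-t|\xi|^{1/2})}\chi(\xi)\widehat f(\xi)\,d\xi\Big|\lesssim t^{-1}\|\chi\|_{C^2}\sum_{j\le1,\ j+l\le2}\|(\xi\cdot\nabla_\xi)^j\Omega^l\widehat f\|_{L^2(\mathcal A)} .
\end{equation}
Rotate so that $x=(\rho,0)$ with $\rho\ge0$, and write $\xi=\lambda^2(\cos\theta,\sin\theta)$. The integral becomes
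\[
\iint e^{i(\rho\lambda^2\cos\theta-t\lambda)}G(\lambda,\theta)\,d\lambda\,d\theta,\qquad G=2\lambda^3\chi\widehat f .
\]
The norms on the right of \eqref{unit} control $\|\pa_\lambda^j\pa_\theta^lG\|_{L^1}$ for $j\le1$ and $j+l\le2$.

Suppose that $\rho\le t/6$. Then the $\lambda$ derivative of the phase has size at least $t/2$, and its second derivative is $O(t)$. One integration by parts gives \eqref{unit}.

Suppose that $\rho\ge t/6$. Use a partition of unity in $\theta$ with two pieces, and on one of them substitute $(\rho,\theta)\mapsto(-\rho,\theta-\pi)$. We may then assume that $|\theta|\le2\pi/3$ on the support of $G$. There $\lambda$ and $s=\lambda\sin(\theta/2)$ are smooth coordinates, and the phase separates:
\[
\rho\lambda^2\cos\theta-t\lambda=(\rho\lambda^2-t\lambda)-2\rho s^2 .
\]
Fresnel integrals are bounded, so $e^{i(\rho\lambda^2-t\lambda)}$ and $e^{-2i\rho s^2}$ have primitives of size $O(|\rho|^{-1/2})$. Integrating by parts once in each variable bounds the integral by $C|\rho|^{-1}\|\pa_\lambda\pa_s\widetilde G\|_{L^1}$, where $\widetilde G$ is the new amplitude. Since $\pa_s$ is a multiple of $\pa_\theta$, the derivative $\pa_\lambda^2G$ does not occur. This proves \eqref{unit}.

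Now let $f=e^{it\Lh}u$, and decompose $\cT u=\cT e^{-it\Lh}f$ dyadically. At frequency $2^k$, rescaling \eqref{unit} produces a factor $2^{k/2}$. If $\cT=1$ or $\Lh$, the rescaled symbol of $\cT$ has $C^2$ norm $O(1+2^k)$. If $\cT=\cH$ or $\cH\Lh$, its $C^2$ norm is $O(2^{kd}e^{2^kz/4})$ with $d=1/2$ or $1$, and this is $O(1+2^k)$ in $L^2_z\cap L^\infty_z$. Hence
\[
[\cT u]_0\lesssim t^{-1}\sum_{k\in\mathbb Z}\frac{2^{k/2}}{1+2^k}\sum_{j\le1,\ j+l\le2}\|\Sigma^j\Omega^lf\|_{H^2}.
\]
The sum over $k$ converges. The fields $S$ and $\Omega$ commute with $e^{it\Lh}$, so $\Sigma f=e^{it\Lh}(Su-\frac t2Lu)$. The lemma follows.
\end{proof}

\subsection{A bilinear estimate}
\begin{lemma}\label{bilinear}
There is an absolute constant $\sigma\in(0,1)$ such that the operators $M_\iota$ in \eqref{NF} satisfy
\[
\|M_\iota(f,g)\|_{L^2}+\|M_\iota(g,f)\|_{L^2}\lesssim\|f\|_{H^3}\,\|g\|_{H^3}^{1-\sigma}\,\|g\|_{L^\infty}^{\sigma}.
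\]
\end{lemma}

\begin{proof}
Let $\rho\ge1$. Let $\chi$ be a product of standard cutoffs in $|\xi|$, $|\xi_1|$, $|\xi_2|$. We take it equal to $1$ when all three lengths lie in $[1/\rho,\rho]$, and supported where they lie in $[1/(2\rho),2\rho]$.

By \eqref{symbol} and \eqref{phase}, $\|\chi\mathfrak m_\iota\|_{H^3(\R^4)}\lesssim\rho^{C_0}$ for an absolute $C_0\geq 1$. So the inverse Fourier transform of $\chi\mathfrak m_\iota$ is $O(\rho^{C_0})$ in $L^1(\R^4)$. This part of the operator is a superposition of products of translates of $f$ and $g$, and it contributes $O(\rho^{C_0}\|f\|_{L^2}\|g\|_{L^\infty})$.

Where $\chi\ne1$, either $d_1\le1/\rho$ or $d_3\ge\rho$. There we use only $|\mathfrak m_\iota|\lesssim d_3$. Pair the output with a unit vector of $L^2$, and apply Young's inequality in frequency space.

In the first region, $|\mathfrak m_\iota|\lesssim\langle\xi_1\rangle\langle\xi_2\rangle$, and one of the three functions is restricted to a disc of radius $1/\rho$. On that disc its $L^1$ norm is at most $C\rho^{-1}$ times its $L^2$ norm. In the second region, $|\mathfrak m_\iota|\lesssim\rho^{-1}\langle\xi_1\rangle^2\langle\xi_2\rangle^2$, and we use $\|\langle\xi\rangle^2\widehat f\|_{L^{4/3}}\lesssim\|f\|_{H^3}$ for both inputs. Each region contributes $O(\rho^{-1}\|f\|_{H^3}\|g\|_{H^3})$.

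To conclude, take $\sigma=1/(C_0+1)$ and $\rho=(C\|g\|_{H^3}/\|g\|_{L^\infty})^\sigma\ge1$.
\end{proof}

\section{Local theory and reduction to smooth solutions}\label{applocal}

This appendix is qualitative, and its constants may depend on the solution. We use the classical local theory, including persistence of regularity, in the following form. See \cite{ZZ}, and \cite[Theorems 1.1 and 1.2]{MR} with the remark on normal regularity that follows them; compare also \cite[Proposition 2.1]{Gi}.

\begin{theorem}\label{lwp}
There are $s_0\in\mathbb N$ and $c_0>0$ with the following property. Let $h_0\in H^\infty(\R^2)$, let $v_0\in H^\infty(\D_0)$ be divergence free, and assume that $\|v_0\|_{H^{s_0}}+\|h_0\|_{H^{s_0}}\le c_0$. Then \eqref{euler} has a solution with $(V,\nabla q,h)\in C^\infty([0,c_0];H^\infty)$. Solutions with $(V,h)\in L^\infty_tH^{s_0}$ and $\nabla q\in L^\infty_tL^2$ that satisfy the Taylor sign condition $\inf a>0$ are determined by their data.
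\end{theorem}

We take $N_0$ so large that $N-1\ge s_0$. Uniqueness in Theorem \ref{main} is meant in this class.

\subsection{Propagation of the weights}
\begin{lemma}\label{weights}
Let $(V,\nabla q,h)\in C^\infty([0,T];H^\infty)$ be a solution with $a\ge1/2$. If the data have finite $X^{n,2}$ and $Z^{n,2}$ norms for all $n$, then the solution is smooth on $[0,T']$ for every $T'<T$.
\end{lemma}

\begin{proof}
Let $\mathbf w=(V,U,\nabla q,h)$. For $s\in[-1,0]\times[-1,1]$, let $\mathbf w_s$ be obtained by rotating through the angle $s_2$ and replacing each quantity $f$ of weight $\lambda$ with $e^{-\lambda s_1}f(e^{s_1/2}t,e^{s_1}x,e^{s_1}z)$. These are solutions on $[0,T]$. They depend continuously on $s$ in $C^\infty_tH^\infty$, and their data depend smoothly on $s$ in $H^\infty$. The derivatives in $s$ are $S-\lambda$ and $\mathcal L_\Omega$. So it suffices to show that $\mathbf w_s$ is smooth in $s$ on the open rectangle, with values in $C^l_tH^l$, for each $l\ge5$.

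Let $\Delta$ be the finite difference in $s$ with step $\tau\in\R^2$, and put $x_k=\sup_s\|\Delta^k\mathbf w_s\|_{C^l_tH^l}$. The equations \eqref{flat} and $U=JV$ are quadratic in $\mathbf w$. Hence $\Delta^k\mathbf w_s$ solves the system \eqref{lin} around $\mathbf w_s$. The sources are bilinear in $\Delta^i\mathbf w_s$ and $\Delta^j\mathbf w_s$ and their first derivatives, where $1\le i,j\le k$ and $i+j\ge k$. Lemma \ref{lemlin} with $r=g$ gives
\[
\|\Delta^k(V_s,h_s)\|_{C_tL^2}\lesssim y_k:=|\tau|^k+\sum_{i,j}x_ix_j ,
\]
with the sum over the same pairs $(i,j)$.

Let $\theta>0$ be arbitrarily small; it may change from line to line. Interpolation with the uniform $C^\infty_tH^\infty$ bounds shows that the first derivatives of $\Delta^k(V_s,h_s)$ are $O(y_k^{1-\theta})$ in $C_tL^2$. By \eqref{lin}, so are $\Delta^kU_s$ and $\Delta^k\nabla q_s$. A second interpolation gives $x_k\lesssim y_k^{1-\theta}$.

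For $k=1$ this reads $x_1\lesssim(|\tau|+x_1^2)^{1-\theta}$. Since $x_1\to0$ as $\tau\to0$, we get $x_1\lesssim|\tau|^{1-\theta}$. For $k\ge2$, use $x_k\le2x_{k-1}$ inside $y_k$. Induction then gives $x_k\lesssim|\tau|^{k-\theta}$ for every $k$. By the characterization of H\"older spaces through finite differences, $\mathbf w_s$ is of class $C^{k-1}$ in $s$ for every $k$.
\end{proof}

\subsection{Regularization of the data}\label{ssecreg}
Let the data satisfy \eqref{data}, and let $\tau>0$ be small. Consider the group generated by translations of $\R^3$, rotations about the vertical axis and dilations. Average the transforms of $v_0$ against a smooth probability density supported within distance $\tau$ of the identity. Translate the result upwards by $C\tau$, and call it $v_0^\tau$. Define $h_0^\tau$ by a similar average of $h_0$, without any vertical translation.

Since $h_0\in Z^{1,\infty}$, the transformed surfaces differ from $h_0$ by $O(\tau)$, uniformly in $x$. So for large $C$, the field $v_0^\tau$ is defined on all of $\{y\le h_0^\tau\}$, and it is divergence free there. All the weighted $L^2$ norms of $(v_0^\tau,h_0^\tau)$ are finite, because the fields generate the group and can be moved onto the density. Conjugation by a group element near the identity changes each field by $O(\tau)$ times a combination of the fields. The curl commutes with the group action up to a factor $1+O(\tau)$. By Minkowski's inequality, \eqref{data} therefore holds up to a factor of $2$.

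Section \ref{secend} gives solutions with these data up to time $T_{\e_1}$, with bounds independent of $\tau$. In flat variables, the Arzel\`a--Ascoli theorem gives a subsequence along which $(V,\nabla q,h,V_\omega)$ converges in $C^2_{\mathrm{loc}}$. The limit solves \eqref{flat} with the given data. The limit of $V_\omega$ lies in $L^2$ and satisfies the divergence, curl and boundary conditions that characterize it. All the bounds pass to the limit by weak lower semicontinuity at each fixed time, where time derivatives are computed from the equations.

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac. Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels. {\em Comm. Partial Differential Equations} 14 (1989), 173--230.

\bibitem{CL} D. Christodoulou and H. Lindblad. On the motion of the free surface of a liquid. {\em Comm. Pure Appl. Math.} 53 (2000), 1536--1602.

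\bibitem{CS} D. Coutand and S. Shkoller. Well-posedness of the free-surface incompressible Euler equations with or without surface tension. {\em J. Amer. Math. Soc.} 20 (2007), 829--930.

\bibitem{GMS} P. Germain, N. Masmoudi and J. Shatah. Global solutions for the gravity water waves equation in dimension 3. {\em Ann. of Math.} 175 (2012), 691--754.

\bibitem{GMSC} P. Germain, N. Masmoudi and J. Shatah. Global existence for capillary water waves. {\em Comm. Pure Appl. Math.} 68 (2015), 625--687.

\bibitem{Gi} D. Ginsberg. On the lifespan of three-dimensional gravity water waves with vorticity. arXiv:1812.01583.

\bibitem{GP} D. Ginsberg and F. Pusateri. Long time regularity for 3d gravity waves with vorticity. arXiv:2401.10096.

\bibitem{IPT} M. Ifrim, B. Pineau and D. Tataru. Rough global solutions for 3D gravity waves with nonlocalized data. arXiv:2611.36584.

\bibitem{IL} A. D. Ionescu and V. Lie. Long term regularity of the one-fluid Euler--Maxwell system in 3D with vorticity. {\em Adv. Math.} 325 (2018), 719--769.

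\bibitem{Kl} S. Klainerman. Uniform decay estimates and the Lorentz invariance of the classical wave equation. {\em Comm. Pure Appl. Math.} 38 (1985), 321--332.

\bibitem{Li} H. Lindblad. Well-posedness for the motion of an incompressible liquid with free surface boundary. {\em Ann. of Math.} 162 (2005), 109--194.

\bibitem{MR} N. Masmoudi and F. Rousset. Uniform regularity and vanishing viscosity limit for the free surface Navier--Stokes equations. {\em Arch. Ration. Mech. Anal.} 223 (2017), 301--417. arXiv:1202.0657.

\bibitem{Sh} J. Shatah. Normal forms and quadratic nonlinear Klein--Gordon equations. {\em Comm. Pure Appl. Math.} 38 (1985), 685--696.

\bibitem{SZ} J. Shatah and C. Zeng. Local well-posedness for fluid interface problems. {\em Arch. Ration. Mech. Anal.} 199 (2011), 653--705.

\bibitem{Sun} C. Sun. Large time existence of Euler--Korteweg equations and two-fluid Euler--Maxwell equations with vorticity. {\em Nonlinear Anal.} 207 (2021), 112273.

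\bibitem{Wu} S. Wu. Global wellposedness of the 3-D full water wave problem. {\em Invent. Math.} 184 (2011), 125--220.

\bibitem{ZZ} P. Zhang and Z. Zhang. On the free boundary problem of three-dimensional incompressible Euler equations. {\em Comm. Pure Appl. Math.} 61 (2008), 877--940.

\bibitem{Zh} F. Zheng. Long-term regularity of 3D gravity water waves. {\em Comm. Pure Appl. Math.} 75 (2022), 1074--1180.

\end{thebibliography}
\end{document}
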